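\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}

\title[H\"older continuity of the dimension function]{H\"older continuity of the dimension function of the Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hausdorff dimension $d(t)$ of the part of the Markov or Lagrange spectrum below $t$ is locally H\"older continuous on $(3,\infty)$. Thus $t=3$ is the only point where H\"older continuity fails. The same holds for the dimension $D(t)$ of the set of real numbers with approximation constant at most $t$. Every exponent below $D(t)/\kappa(t)$ is admissible, where $\kappa(t)$ counts the ergodic measures of maximal dimension of the underlying subshift. We prove that $\kappa(t)$ is finite for all $t>3$ and equals one when $D(t)>0.41$. The proof adapts the graph method that Shinoda and Yamamoto used for $(-\beta)$-shifts.
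\end{abstract}

\maketitle

\section{Introduction}

The Markov and Lagrange spectra go back to the work of Markov on quadratic forms and Diophantine approximation (see \cite{CF}). The Lagrange spectrum $\mathbf L$ consists of the finite values of
$$k(\xi):=\limsup_{q\to\infty}\big(q\operatorname{dist}(q\xi,\ZZ)\big)^{-1},\qquad \xi\in\mathbb R\setminus\mathbb Q.$$
For a two-sided sequence $x$ of positive integers, put
$$f(x):=[x_0;x_1,x_2,\dots]+[0;x_{-1},x_{-2},\dots].$$
The Markov spectrum $\mathbf M$ consists of the finite values of $\sup_{j\in\ZZ}f(\sigma^jx)$, where $\sigma$ is the shift. Both spectra are closed, and they are studied through the sets
$$\Sigma_t:=\{x: f(\sigma^jx)\le t\text{ for all }j\in\ZZ\},\qquad K_t:=\{[0;x_1,x_2,\dots]:x\in\Sigma_t\}.$$
Let $D(t)$ be the box dimension of $K_t$. Moreira \cite{Mo} proved that $D$ is continuous, that $D(t)=\dim_H\{\xi:k(\xi)\le t\}$, and that
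\begin{equation}\label{eq:d}
d(t):=\dim_H(\mathbf L\cap(-\infty,t))=\dim_H(\mathbf M\cap(-\infty,t))=\min\{1,2D(t)\}.
\end{equation}
The function $d$ is positive exactly for $t>3$, and it first reaches $1$ at $t_1=3.334384\dots$ \cite{MMPV}.

In this paper we study the modulus of continuity of $d$ and $D$. It is a consequence of Moreira's theorem that $d$ is not H\"older continuous at $3$. Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} found the precise behaviour there; in particular
$$d(3+\epsilon)\sim 2\,\frac{\log|\log\epsilon|}{|\log\epsilon|}\qquad(\epsilon\downarrow0).$$
This leaves the question whether $3$ is the only exceptional point. For general $t>3$, the only estimates known to us come from Moreira's proof of continuity, and they are far weaker than any power of $\epsilon$.

For expanding circle maps with a hole, the analogous function is well understood \cite{U,CaT}. For instance, Carminati and Tiozzo determined its local H\"older exponent for linear maps. That theory does not apply to $\Sigma_t$, for two reasons:
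\begin{itemize}
\item the constraint on the future of a sequence depends on its entire past, so there is no single kneading sequence;
\item $\Sigma_t$ need not be transitive, and its transitive pieces change with $t$.
\end{itemize}

Our approach comes from the work of Shinoda and Yamamoto \cite{SY} on $(-\beta)$-shifts, which builds on \cite{H,CT}. They present a shift defined by the alternating order by a countable graph. Paths can be glued inside a finite part of the graph. Paths that stay outside it are forced to copy long pieces of the kneading sequence, and so have small entropy. Continued fractions are also ordered by the alternating order, and we carry this mechanism over to $\Sigma_t$, with estimates that are locally uniform in $t$.

Write $\kappa(t)$ for the number of ergodic measures of maximal dimension on $\Sigma_t$ (Definition \ref{def:max}).

\begin{maintheorem}\label{thm:A}
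Let $t>3$.
\begin{enumerate}
\item We have $1\le\kappa(t)<\infty$. For every $0<\alpha<D(t)/\kappa(t)$, the functions $D$ and $d$ are $\alpha$-H\"older continuous on a neighbourhood of $t$. In particular, $d$ is H\"older continuous on $[3+\epsilon,\infty)$ for every $\epsilon>0$.
\item If $D(t)>0.41$, and in particular if $t\ge t_1$, then $\kappa(t)=1$. Hence every exponent $\alpha<D(t)$ is admissible in \textup{(1)}.
\end{enumerate}
\end{maintheorem}

\begin{rem}
The exponent in (2) is within a factor two of the best possible. Suppose that $D$ is $\alpha$-H\"older and nonconstant on an open interval $J$. Since $D$ is constant on the gaps of $\mathbf M$, the set $D(J\cap\mathbf M)$ has dimension one. Therefore $\alpha\le\dim_H(J\cap\mathbf M)\le d(\sup J)$. (This is the known argument that rules out H\"older continuity at $3$.) So if $D(t)>0.41$ and $D$ is not locally constant at $t$, the supremum of the admissible exponents for $D$ near $t$ lies in $[D(t),d(t)]$. We do not determine it exactly, and we do not know whether $\kappa(t)=1$ for all $t>3$. Our constants are not uniform as $t\downarrow3$.
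\end{rem}

\begin{rem}
One computes $D(t)$ by enclosing $\Sigma_t$ between two shifts of finite type, given by the blocks of length $2n+1$ on which $\max f\le t$, respectively $\min f\le t$. Both lie between $\Sigma_{t-2^{2-n}}$ and $\Sigma_{t+2^{2-n}}$. By Theorem \ref{thm:A}, both approximations converge exponentially fast in $n$ for every $t>3$.
\end{rem}

\begin{rem}
Theorem \ref{thm:A} (1) follows from Theorem \ref{thm:B}, a uniform bound on a Poincar\'e series stated at the end of \S3. Finding positions where words of $\Sigma_t$ can be glued is also central in \cite{Mo}. The idea of connecting subsystems to the fixed point $\dots111\dots$, used for (2), appears in \cite{MV}. A gap between a system and its constraints is the defining property of Buzzi's subshifts of quasi-finite type \cite{Bu}.
\end{rem}

\section{Preliminaries}

Fix $t_0>3$ and an integer $A>t_0+1$, and put $\cA:=\{1,\dots,A\}$ and $c:=2\log(A+1)$. All parameters $t,T$ below lie in $(3,t_0+1]$, so that $\Sigma_t$ is a compact subshift of $\cA^\ZZ$. Words are over $\cA$, and the empty word is allowed. We write $|w|$ for the length of $w$, $w^*$ for its reversal, and $\cL_t$ for the language of $\Sigma_t$.

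Let $q(w)$ be the denominator of $[0;w]$, with $q(\emptyset)=1$, and put $r(w):=2\log q(w)$. Let $I(w)$ be the interval spanned by the continued fractions $[0;w,\dots]$. The usual identities for continuants give $r(w^*)=r(w)$ and
\begin{equation}\label{eq:r}
r(u)+r(v)\le r(uv)\le r(u)+r(v)+\log4,\qquad \tfrac12e^{-r(w)}\le|I(w)|\le e^{-r(w)}.
\end{equation}
Appending one letter increases $r$ by at most $c$. Appending two letters increases it by at least $\log4>1$. Hence
\begin{equation}\label{eq:len}
(|w|-1)\log2\le r(w)\le c|w|.
\end{equation}

For a collection $\cD$ of words and $s\ge0$, define
$$Z(\cD,s):=\sum_{w\in\cD}e^{-sr(w)}.$$
By \eqref{eq:r}, the set $\cD\cE$ of concatenations satisfies $Z(\cD\cE,s)\le Z(\cD,s)Z(\cE,s)$. The intervals $I(w)$ with $w\in\cL_t$ and $R\le r(w)<R+c$ have length comparable to $e^{-R}$. They meet $K_t$ and cover it with bounded overlap. Therefore
\begin{equation}\label{eq:abs}
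D(t)=\inf\{s:Z(\cL_t,s)<\infty\}.
\end{equation}

Put $\psi(x):=-2\log[0;x_1,x_2,\dots]$. This function is positive and H\"older continuous on $\cA^\ZZ$, and $\sum_{j=0}^{n-1}\psi(\sigma^jx)$ differs from $r(x_{[1,n]})$ by at most $\log4$. For an invariant probability measure $\mu$, let $h(\mu)$ be its entropy and put $\chi(\mu):=\int\psi\,d\mu$. By \eqref{eq:abs}, the pressure of $-D(t)\psi$ on $\Sigma_t$ is zero. The variational principle and the upper semicontinuity of entropy show that $h(\mu)\le D(t)\chi(\mu)$ for all $\mu$ on $\Sigma_t$, with equality for at least one ergodic $\mu$.

\begin{defi}\label{def:max}
An invariant probability measure $\mu$ on $\Sigma_t$ has \emph{maximal dimension} if $h(\mu)=D(t)\chi(\mu)$.
\end{defi}

\begin{lem}\label{lem:BC}
Let $\mu$ be ergodic, and suppose that $Z(\cD,s)<\infty$ for some $s<h(\mu)/\chi(\mu)$. Then for $\mu$-almost every $x$, we have $x_{[1,n]}\in\cD$ for only finitely many $n$.
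\end{lem}

\begin{proof}
Write $[w]$ for the cylinder of $w$ starting at position $1$. By the Shannon--McMillan--Breiman and Birkhoff theorems, almost every $x$ satisfies $\mu[x_{[1,n]}]\le e^{-sr(x_{[1,n]})}$ for all large $n$. The cylinders of the words $w\in\cD$ with $\mu[w]\le e^{-sr(w)}$ have summable measures. Now apply the Borel--Cantelli lemma.
\end{proof}

We rely on the following two results.

\begin{thm}[Moreira \cite{Mo}]\label{thm:Mo}
The function $D$ is continuous and positive on $(3,\infty)$, and \eqref{eq:d} holds.
\end{thm}

\begin{thm}[Buzzi--Sarig {\cite[Theorem 1.1]{BS}}]\label{thm:BS}
Let $\phi$ be a bounded function with summable variations on a one-sided, topologically transitive, countable Markov shift. If $\sup_\nu(h(\nu)+\int\phi\,d\nu)$ is finite, then at most one invariant probability measure attains it.
\end{thm}

By passing to natural extensions, Theorem \ref{thm:BS} also applies to two-sided shifts when $\phi$ depends only on the future.

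\section{The shifts $\Sigma_t$}

The inequality $f(x)\le t$ says that $x_0x_1\cdots$ does not exceed the expansion of $t-[0;x_{-1},x_{-2},\dots]$ in the alternating order. This expansion plays the role of a kneading sequence. The next definition records how long it is followed.

For an integer $R\ge1$, call a word $v$ \emph{$R$-minimal} if $r(v)\ge R$ and no proper prefix of $v$ has this property. Then $r(v)<R+c$, and the intervals $I(v)$ of distinct $R$-minimal words have disjoint interiors.

\begin{defi}
A \emph{window of scale $R$} is a word $U=uav$ with a distinguished letter $a$, its \emph{centre}, such that $u^*$ and $v$ are $R$-minimal. Let $f^+(U)$ and $f^-(U)$ be the maximum and minimum of $f(x)$ over all $x\in\cA^\ZZ$ that contain $U$ with its centre at position $0$. The window is
\begin{itemize}
\item \emph{$t$-safe} if $f^+(U)<t$, and \emph{$t$-unsafe} otherwise;
\item \emph{$t$-critical} if it is $t$-unsafe and $f^-(U)\le t+e^{-R}$.
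\end{itemize}
Let $\cW_t$ be the set of words in which every $t$-unsafe window is $t$-critical.
\end{defi}

The set $\cW_t$ contains $\cL_t$ and is closed under taking subwords. By \eqref{eq:r}, a window of scale $R$ satisfies
\begin{equation}\label{eq:win}
r(U)\ge2R,\qquad f^+(U)-f^-(U)\le2e^{-R}.
\end{equation}
It has at most $2R+2$ letters on each side of its centre, by \eqref{eq:len}. Each position of a two-sided sequence is the centre of exactly one window of each scale. These windows increase with the scale, by at most two letters on each side at every step. If one of them is safe, then so are all the larger ones.

The left half of a critical window almost determines its right half. This gives the following count.

\begin{lem}\label{lem:count}
If $D(T)<\delta$, there is $C>0$ such that, for all $t$ and $R$, the language $\cL_T$ contains at most $Ce^{\delta R}$ $t$-critical windows of scale $R$.
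\end{lem}

\begin{proof}
Let $uav$ be such a window. Since $u\in\cL_T$ and $r(u)<R+c$, there are at most $AZ(\cL_T,\delta)e^{\delta(R+c)}$ choices for $(u,a)$. Fix one, extend $u$ to a left-infinite sequence, and let $\xi\in I(u^*)$ be the value of the reversed sequence. By \eqref{eq:win}, $|f-t|\le3e^{-R}$ on every extension of the window. Hence $I(v)$ lies within $4e^{-R}$ of $t-a-\xi$. The intervals $I(v)$ have disjoint interiors and length at least $\frac12e^{-R-c}$. So there are at most $16e^c$ choices for $v$.
\end{proof}

We can now state the main estimate. Its proof is given in \S5.

\begin{maintheorem}\label{thm:B}
The number $\kappa:=\kappa(t_0)$ is finite. Moreover, there are $\theta,C>0$ such that
$$Z(\cW_t\cap\cL_{t_0+\theta},s)\le\frac{C}{(s-D(t))^{\kappa}}$$
whenever $|t-t_0|\le\theta$ and $D(t)<s\le D(t)+1$.
\end{maintheorem}

\section{Graph presentation of $\Sigma_t$}

Fix a parameter $t$ and an integer $L\ge1$, called the \emph{level}, and put $N:=2L+2$. Let $y$ be a word or a two-sided sequence. A position of $y$ is a \emph{cut} if it belongs to no $t$-unsafe window of scale at least $L$ occurring in $y$. The \emph{type} of a position $n$ is the word $y_{[n-N,n+N]}$, provided that this is defined.

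We define a labelled directed graph $G_{t,L}$ with finitely many vertices and countably many edges. The vertices are the words of length $2N+1$. An edge is a word $e=e_{[-N,n+N]}$, $n\ge1$, in which $0$ and $n$ are consecutive cuts. It leads from the type of $0$ to the type of $n$, and its label is $e_{[0,n)}$. The label of a path is the concatenation of the labels of its edges.

\begin{lem}\label{lem:graph}
\begin{enumerate}
\item If $n<n'$ are consecutive cuts of $y$ whose types are defined, then $y_{[n-N,n'+N]}$ is an edge.
\item Let $e=e_{[-N,n+N]}$ be an edge and $0\le j\le n$. In any sequence extending $e$, the position $j$ is the centre of a safe window contained in $e$. All unsafe windows of scale at least $L$ centred at $j$ lie in $(0,n)$.
\item Let $x$ be the label of a two-sided infinite path. Then $f(\sigma^jx)<t$ for all $j$. The cuts of $x$ are exactly the positions where the labels of the edges begin, and their types are the vertices of the path.
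\end{enumerate}
\end{lem}

\begin{proof}
(1) The positions $n$ and $n'$ remain cuts in the subword. Each position between them belongs to an unsafe window of $y$ of scale at least $L$. This window contains neither $n$ nor $n'$, so it occurs in the subword.

(2) Let $R\ge L$ be the least scale at which the window $U$ centred at $j$ contains $0$ or $n$. If $R=L$, then $U$ lies in $[j-N,j+N]$. If $R>L$, the window of scale $R-1$ lies in $(0,n)$, so $U$ lies in $[-1,n+1]$. In both cases $U$ occurs in $e$ and contains a cut of $e$. Hence $U$ is safe, and so are the larger windows centred at $j$. The smaller ones of scale at least $L$ lie in $(0,n)$.

(3) Consecutive edges overlap in their common vertex. Hence, around the label of each edge $e$, the sequence $x$ contains the whole word $e$. By (2), $f(\sigma^jx)<t$ for all $j$, and every position where a label begins is a cut of $x$. The other positions of a label are not cuts of the corresponding edge, so they are not cuts of $x$.
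\end{proof}

Thus the labels of two-sided paths are exactly the points of $\Sigma_t$ with infinitely many cuts in both directions. Each such point determines its path.

For a vertex $\omega$, let $\cK_\omega$ be the set of labels of closed paths at $\omega$, including the empty word.

\begin{lem}\label{lem:loop}
If $D(t)<s\le D(t)+1$, then $Z(\cK_\omega,s)\le82/(s-D(t))$.
\end{lem}

\begin{proof}
Fix an integer $R\ge0$, and split the nonempty words $\ell\in\cK_\omega$ with $R\le r(\ell)<R+1$ according to the parity of $|\ell|$. Let $\mathcal F$ be one of the two classes. Two additional letters increase $r$ by more than $1$, so no word of $\mathcal F$ is a proper prefix of another. Hence different sequences of words of $\mathcal F$ have different concatenations.

These concatenations belong to $\cL_t$ by Lemma \ref{lem:graph} (3). A concatenation of $m$ words has $r\le m(R+3)$ by \eqref{eq:r}. So \eqref{eq:abs} forces $\#\mathcal F\le e^{D(t)(R+3)}\le e^3e^{D(t)R}$. Consequently
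$$Z(\cK_\omega,s)\le1+2e^3\sum_{R\ge0}e^{-(s-D(t))R}\le\frac{1+4e^3}{s-D(t)}.\qedhere$$
\end{proof}

The next proposition says that long excursions away from the vertices have small dimension. It is our counterpart of the entropy estimate for the collections $\cC^{(L)}$ in \cite[\S4]{SY}.

For $0<\eta\le1$, let $\cC_t(\eta,L)$ be the set of words $w$ in which at least $\eta|w|$ positions belong to $t$-critical windows of scale at least $L$ occurring in $w$.

\begin{prop}\label{prop:small}
For every $0<\eta\le1$ there are $T>t_0$, $L\ge1$ and $0<\delta<D(t_0)$ such that
$$\sup_t Z(\cC_t(\eta,L)\cap\cL_T,\delta)<\infty.$$
\end{prop}

\begin{proof}
Put $\eta':=\eta/(6c)$. Since $D(t_0)>0$, we can choose $\delta_+>D(t_0)$ such that
$$\delta:=(1-\eta'/4)\delta_+<D(t_0).$$
By Theorem \ref{thm:Mo}, there is $T>t_0$ with $D(T)<\delta_+$. Put $Z_+:=Z(\cL_T,\delta_+)<\infty$.

Let $w\in\cC_t(\eta,L)\cap\cL_T$. Among its critical windows of scale at least $L$, take a minimal subfamily with the same union, and order it from left to right. The odd-numbered windows are pairwise disjoint, and so are the even-numbered ones. Keeping the family of larger total length, we obtain
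$$w=g_0U_1g_1\cdots U_mg_m,\qquad\sum_i|U_i|\ge\eta|w|/2,$$
where the $U_i$ are critical windows of scale at least $L$. By \eqref{eq:len}, $r(U_i)\ge|U_i|/3$, and so $\sum_ir(U_i)\ge\eta'r(w)$. Together with \eqref{eq:r}, this gives
$$\delta r(w)\ge\delta_+r(w)-\frac{\delta_+}4\sum_ir(U_i)\ge\delta_+\sum_ir(g_i)+\frac{3\delta_+}4\sum_ir(U_i).$$
By Lemma \ref{lem:count} and \eqref{eq:win}, the sum of $e^{-3\delta_+r(U)/4}$ over all $t$-critical windows $U\in\cL_T$ of scale at least $L$ is at most
$$b_L:=C\sum_{R\ge L}e^{\delta_+R}e^{-3\delta_+R/2}.$$
This number does not depend on $t$ and tends to $0$ as $L\to\infty$. Choose $L$ with $b_LZ_+\le1/2$. Then
$$Z(\cC_t(\eta,L)\cap\cL_T,\delta)\le\sum_{m\ge0}Z_+^{m+1}b_L^m\le2Z_+.\qedhere$$
\end{proof}

The conclusion remains true if $L$ is increased or if $T$ is moved closer to $t_0$.

\section{Proof of Theorem \ref{thm:B}}

By a \emph{component} of a graph we mean a strongly connected component. A measure is \emph{carried} by a component if almost every point is the label of a path in that component.

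\begin{lem}\label{lem:finite}
For all sufficiently large $L$, each ergodic measure of maximal dimension on $\Sigma_{t_0}$ is carried by a component of $G_{t_0,L}$. Distinct measures are carried by distinct components. In particular, $\kappa(t_0)<\infty$.
\end{lem}

\begin{proof}
Take $L$ at least as large as the level given by Proposition \ref{prop:small} for $\eta=1/2$. Let $\mu$ be ergodic and of maximal dimension, and suppose that $0$ is almost never a cut. Then there is $R$ such that, with probability greater than $1/2$, the position $0$ belongs to an unsafe window whose scale is in $[L,R]$. These windows are critical and have bounded length. By Birkhoff's theorem, almost every $x$ has $x_{[1,n]}\in\cC_{t_0}(1/2,L)\cap\cL_{t_0}$ for all large $n$. This contradicts Proposition \ref{prop:small} and Lemma \ref{lem:BC}.

So $0$ is a cut with positive probability. By ergodicity, almost every point has infinitely many cuts in both directions, and is therefore the label of a path. A path never returns to a component that it has left, and there are finitely many components. By recurrence and ergodicity, $\mu$ is carried by one component $H$.

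Consider the Markov shift whose states are the pairs $(e,i)$, where $e$ is an edge of $H$ and $i$ is a position in its label. The transitions follow the paths of $H$ one letter at a time. This shift is topologically transitive. By Lemma \ref{lem:graph} (3), reading the letters maps it continuously and injectively into $\Sigma_{t_0}$, so the entropy of every invariant measure is preserved.

The lift $\phi$ of $-D(t_0)\psi$ is bounded, depends only on the future, and has exponentially decaying variations. Every invariant measure $\nu$ satisfies $h(\nu)+\int\phi\,d\nu\le0$. Equality holds for the lift of any measure of maximal dimension carried by $H$. By Theorem \ref{thm:BS}, there is only one such measure.
\end{proof}

Fix a level $L$ as in Lemma \ref{lem:finite}, and let $\mu_1,\dots,\mu_\kappa$ be the ergodic measures of maximal dimension on $\Sigma_{t_0}$. Choose vertices $\omega_1,\dots,\omega_\kappa$ and a number $\eta>0$ such that
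$$\mu_i\{x:\ 0\text{ is a cut of type }\omega_i\}>\eta\qquad(1\le i\le\kappa),$$
where cuts refer to the parameter $t_0$. For any parameter $t$, call a cut of level $L$ \emph{marked} if its type is defined and is one of the $\omega_i$. Let $\cD_t$ be the set of words in $\cW_t$ that have no marked cut.

\begin{lem}\label{lem:unmarked}
There are $\theta,C_1>0$ such that $Z(\cD_t\cap\cL_{t_0+\theta},D(t))\le C_1$ whenever $|t-t_0|\le\theta$.
\end{lem}

\begin{proof}
Proposition \ref{prop:small}, applied to $\eta$, gives $T>t_0$, a level $L'\ge L$ and $\delta<D(t_0)$. Let $E$ be the set of $x\in\cA^\ZZ$ with the following two properties:
\begin{itemize}
\item $x_{[-N,N]}$ is one of the $\omega_i$;
\item every window of $x$ that contains $0$ and has scale in $[L,L']$ is $t_0$-safe.
\end{itemize}
Membership in $E$ depends only on $x_{[-N',N']}$, where $N':=4L'+4$. Also $\mu_i(E)>\eta$ for all $i$. Call $n$ an \emph{$E$-position} of a word $w$ if $w_{[n-N',n+N']}$ is defined and satisfies the conditions defining $E$. Let $\cE$ be the set of words $w$ having at most $\eta|w|$ $E$-positions.

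\medskip\noindent
({\em Step} 1) After moving $T$ closer to $t_0$, we have $Z(\cE\cap\cL_T,\delta')<\infty$ for some $\delta'<D(t_0)$.

For $T\ge t_0$, put
$$p(T):=\sup\{h(\nu)-D(t_0)\chi(\nu):\ \nu\text{ invariant on }\Sigma_T,\ \nu(E)\le\eta\},$$
with $\sup\emptyset=-\infty$. A measure of maximal dimension on $\Sigma_{t_0}$ is a convex combination of the $\mu_i$, so it gives $E$ measure greater than $\eta$. Since $E$ is clopen and entropy is upper semicontinuous, $p(t_0)<0$. The compact sets $\Sigma_T$ decrease to $\Sigma_{t_0}$ as $T\downarrow t_0$. Upper semicontinuity therefore also gives $p(T)<0$ for $T$ close to $t_0$. Fix such a $T$.

For each $w\in\cE\cap\cL_T$ of length $n$, choose $x\in\Sigma_T$ with $x_{[1,n]}=w$. Average the empirical measures $\frac1n\sum_{j=0}^{n-1}\delta_{\sigma^jx}$ of these points, with weights proportional to $\exp(-D(t_0)\sum_{j=0}^{n-1}\psi(\sigma^jx))$. Every limit $\nu$ of these averages is invariant and satisfies $\nu(E)\le\eta$. Misiurewicz's argument (the second half of the proof of \cite[Theorem 9.10]{W}) yields
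$$\limsup_{n\to\infty}\frac1n\log\sum_{w\in\cE\cap\cL_T,\ |w|=n}e^{-D(t_0)r(w)}\le p(T)<0.$$
Since $r(w)\le c|w|$, the series $Z(\cE\cap\cL_T,\delta')$ converges for $\delta'$ slightly below $D(t_0)$.

\medskip\noindent
({\em Step} 2) Conclusion.

There are finitely many windows of scale at most $L'$, and safety is a strict inequality. Hence we can choose $0<\theta\le T-t_0$ so that, for $|t-t_0|\le\theta$, every $t_0$-safe window of scale at most $L'$ is $t$-safe. By Theorem \ref{thm:Mo}, we may also assume that $t>3$ and $D(t)\ge\max\{\delta,\delta'\}$ for these $t$.

Let $w\in\cD_t$. An $E$-position of $w$ has one of the types $\omega_i$, so it is not a cut. It therefore belongs to a $t$-unsafe window of scale at least $L$. By the choice of $\theta$, this scale exceeds $L'$. The window is $t$-critical because $w\in\cW_t$. Hence
$$\cD_t\subset\cE\cup\cC_t(\eta,L'),$$
and the lemma follows from Step 1 and Proposition \ref{prop:small}.
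\end{proof}

We now prove Theorem \ref{thm:B}. Let $|t-t_0|\le\theta$ and $w\in\cW_t\cap\cL_{t_0+\theta}$. Let $n_1$ be the first marked cut of $w$, and let $n_1'$ be the last cut of the same type. Let $n_2$ be the first marked cut after $n_1'$, let $n_2'$ be the last cut of that type, and so on. The types of $n_1,n_2,\dots$ are distinct, so this stops after $m\le\kappa$ steps. We obtain
$$w=g_0\,\ell_1a_1\,g_1\cdots\ell_ma_m\,g_m,\qquad\ell_i:=w_{[n_i,n_i')},\quad a_i:=w_{n_i'}.$$
By Lemma \ref{lem:graph} (1), each $\ell_i$ is the label of a closed path of $G_{t,L}$ at one of $\omega_1,\dots,\omega_\kappa$.

An unsafe window of $w$ of scale at least $L$ contains no cut of $w$. If it meets $g_i$, it therefore lies inside $g_i$. So a marked cut of the word $g_i$ would be a marked cut of $w$, which the construction excludes. Thus $g_i\in\cD_t\cap\cL_{t_0+\theta}$.

For $D(t)<s\le D(t)+1$, Lemmas \ref{lem:loop} and \ref{lem:unmarked} now give
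$$Z(\cW_t\cap\cL_{t_0+\theta},s)\le\sum_{m=0}^{\kappa}C_1^{m+1}\left(\frac{82\,\kappa A}{s-D(t)}\right)^m\le\frac{C}{(s-D(t))^\kappa}.$$
This proves Theorem \ref{thm:B}. \qed

\begin{rem}
For a $(-\beta)$-shift the kneading sequence is fixed, and the entropy of the excursions tends to zero with the level \cite{SY}. Here only one half of a critical window is forced, so Proposition \ref{prop:small} gives only a gap. It is the uniformity of this gap in $t$ that allows us to compare different parameters.
\end{rem}

\section{Proof of Theorem \ref{thm:A}}

We prove the theorem at the point $t_0$, which was arbitrary.

\medskip\noindent
(1) We know that $1\le\kappa=\kappa(t_0)<\infty$. Let $0<\alpha<D(t_0)/\kappa$, and choose $\delta_-<D(t_0)<\delta_+$ with $2\delta_--\delta_+\ge\kappa\alpha$. Theorem \ref{thm:B} remains true when $\theta$ is decreased. So we may assume that $2\theta\le1/e$ and that $\delta_-\le D<\delta_+$ on $J:=[t_0-\theta,t_0+\theta]$. Put $T:=t_0+\theta$.

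Let $t<t'$ belong to $J$. Put $\epsilon:=t'-t$ and $R:=\lfloor\log(1/\epsilon)\rfloor\ge1$. Given $w\in\cL_{t'}$, choose a maximal family of pairwise disjoint $t$-unsafe windows of scale $R$ in $w$, and write
$$w=g_0U_1g_1\cdots U_mg_m.$$
Every window $U$ of $w$ of scale $R'\le R$ satisfies $f^-(U)\le t'\le t+e^{-R'}$. So it is $t$-critical if it is $t$-unsafe. In particular, the $U_i$ are $t$-critical. By maximality, $g_i$ contains no $t$-unsafe window of scale $R$, and hence none of larger scale. Therefore $g_i\in\cW_t\cap\cL_T$.

Let $D(t)<s\le D(t)+1$. By Lemma \ref{lem:count} and \eqref{eq:win}, the sum of $e^{-sr(U)}$ over the $t$-critical windows $U\in\cL_T$ of scale $R$ is at most
$$Ce^{(\delta_+-2s)R}\le Ce^{-\kappa\alpha R}\le C(e\epsilon)^{\kappa\alpha}.$$
Theorem \ref{thm:B} now gives a constant $C_2$, independent of $t$, $t'$ and $s$, such that
$$Z(\cL_{t'},s)\le\frac{C_2}{(s-D(t))^\kappa}\sum_{m\ge0}\left(\frac{C_2\,\epsilon^{\kappa\alpha}}{(s-D(t))^\kappa}\right)^m.$$
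Take $s:=D(t)+(2C_2)^{1/\kappa}\epsilon^\alpha$. If $s\le D(t)+1$, the series converges, so $D(t')\le s$ by \eqref{eq:abs}. Otherwise $D(t')\le1\le s$. Hence
$$0\le D(t')-D(t)\le(2C_2)^{1/\kappa}(t'-t)^\alpha.$$
By \eqref{eq:d}, the same bound holds for $d$ with twice the constant. The last assertion of (1) follows by compactness, since $d=1$ on $[t_1,\infty)$.

\medskip\noindent
(2) Suppose that $D(t_0)>0.41$, and put
$$\lambda:=\begin{cases}7/3&(t_0<\sqrt{12}),\\2&(t_0\ge\sqrt{12}),\end{cases}\qquad s_0:=\frac{\log2}{2\log\lambda}.$$
Then $s_0<D(t_0)$. In the first case this holds because $s_0<0.41$. In the second case $s_0=1/2$ and $\Sigma_{t_0}\supset\{1,2\}^\ZZ$, and the continued fractions with digits $1$ and $2$ form a set of dimension greater than $1/2$ \cite{G}.

In the first case only the letters $1$ and $2$ occur in $\Sigma_{t_0}$, because a sequence whose largest letter is at least $3$ has $\sup_jf(\sigma^jx)>7/2$. Write $w^-$ for $w$ without its last letter. In both cases, every nonempty $w\in\cL_{t_0}$ satisfies
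\begin{equation}\label{eq:lambda}
2q(w)+q(w^-)\ge\lambda q(w).
\end{equation}

Let $\mu$ be an ergodic measure of maximal dimension, and let $L$ be as in Lemma \ref{lem:finite}. For a vertex $\omega$, let $X_\omega$ be the set of labels of two-sided paths that have a cut of type $\omega$ at $0$. Choose $\omega$ with $\mu(X_\omega)>0$, and put $Y:=\{x_1x_2\cdots:x\in X_\omega\}$. All elements of $Y$ begin with the same word $w_0$ of length $N$. A \emph{node} is a prefix of length at least $N$ of an element of $Y$. For a node $w$, put
$$V(w):=\{[y_1;y_2,\dots]:wy\in Y\}.$$
Finally, let $\gamma:=[0;1,1,\dots]$.

\medskip\noindent
({\em Step} 1) There are a node $w$ and an integer $b\ge1$ such that $b+\gamma$ lies in the convex hull of $V(w)$.

Suppose not. Then for each node $w$ there is $b\ge0$ with $V(w)\subset(b+\gamma,b+1+\gamma)$. Since $\gamma>1/2$, every continuation of $w$ begins either with the two letters $b,1$ or with the letter $b+1$. If $b=0$, only the second possibility occurs. Call the resulting nodes the \emph{children} of $w$. There are at most two of them, and each has denominator $(b+1)q(w)+q(w^-)$.

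By \eqref{eq:lambda} and $2\lambda^{-2s_0}=1$, the sum of $e^{-s_0r}$ over the children of $w$ is at most $e^{-s_0r(w)}$. This is also true for $b=0$, when there is a single child. The descendants of $w_0$ in the $m$th generation have length at least $m$. By \eqref{eq:len}, the set $\cD$ of all descendants therefore satisfies $Z(\cD,s)<\infty$ for every $s>s_0$. But each element of $Y$ has infinitely many prefixes in $\cD$. Since $\mu(X_\omega)>0$, this contradicts Lemma \ref{lem:BC}.

\medskip\noindent
({\em Step} 2) For all large $L'$, the graph $G_{t_0,L'}$ contains a path from the component carrying $\mu$ to the vertex $11\cdots1$.

Take $w$ and $b$ from Step 1, and choose $wy,wy'\in Y$ with
$$[y_1;y_2,\dots]\le b+\gamma\le[y_1';y_2',\dots].$$
Choose $x\in X_\omega$ whose path, at every level $L'\ge L$, lies in the component carrying $\mu$. Almost every point of $X_\omega$ has this property. Put
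$$z:=\cdots x_{-1}x_0\,w\,b\,111\cdots.$$
The sequences $\cdots x_{-1}x_0wy$ and $\cdots x_{-1}x_0wy'$ are labels of paths of $G_{t_0,L}$ through $\omega$. By Lemma \ref{lem:graph} (3), $f<t_0$ along both orbits.

For $j\le|w|+1$, the value of $f\circ\sigma^j$ depends monotonically on the continued fraction that follows $w$. Hence $f(\sigma^jz)<t_0$ for these $j$. For $j>|w|+1$ we have $f(\sigma^jz)<2+\gamma<3$. Thus $z\in\Sigma_{t_0}$ and $\sup_{j\ge1}f(\sigma^jz)<t_0$. By \eqref{eq:win}, if $L'\ge L$ is large, every window of $z$ of scale at least $L'$ centred at a position $j\ge1$ is safe.

The sequences $x$ and $z$ agree on $(-\infty,N]$. By Lemma \ref{lem:graph} (2), their unsafe windows of scale at least $L$ centred at positions $j\le0$ are the same, and these lie in $(-\infty,0)$. So at level $L'$, the cuts of $z$ include all positions $n\ge1$, as well as all level-$L$ cuts $n\le0$ of $x$. Hence $z$ is the label of a path of $G_{t_0,L'}$. This path visits vertices of the path of $x$ in the distant past, and it visits $11\cdots1$ in the distant future.

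\medskip\noindent
({\em Step} 3) Conclusion.

The reversal $(x_n)\mapsto(x_{-n})$ preserves $f$, $\Sigma_{t_0}$, windows and cuts. It preserves entropy, and it preserves $\chi$ because $r(w^*)=r(w)$. So it permutes the ergodic measures of maximal dimension. It maps $G_{t_0,L'}$ to itself with the edges reversed, and it fixes the vertex $11\cdots1$.

Applying Step 2 to the reversal of $\mu$, we obtain a path from $11\cdots1$ to the component carrying $\mu$. There are only finitely many ergodic measures of maximal dimension. Hence, for large $L'$, all of them are carried by the component of $11\cdots1$. Lemma \ref{lem:finite} gives $\kappa(t_0)=1$. \qed

\begin{thebibliography}{MMPV}

\bibitem[Bu]{Bu} J. Buzzi, \emph{Subshifts of quasi-finite type}, Invent. Math. \textbf{159} (2005), 369--406.

\bibitem[BS]{BS} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1383--1400.

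\bibitem[CaT]{CaT} C. Carminati and G. Tiozzo, \emph{The local H\"older exponent for the dimension of invariant subsets of the circle}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1825--1840.

\bibitem[CT]{CT} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012), 785--817.

\bibitem[CF]{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem[EGMR]{EGMR} H. Erazo, R. Guti\'errez-Romo, C. G. Moreira and S. Roma\~na, \emph{Fractal dimensions of the Markov and Lagrange spectra near $3$}, arXiv:2208.14830.

\bibitem[G]{G} I. J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem[H]{H} F. Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. \textbf{34} (1979), 213--237.

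\bibitem[MMPV]{MMPV} C. Matheus, C. G. Moreira, M. Pollicott and P. Vytnova, \emph{Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra}, Adv. Math. \textbf{409} (2022), 108693.

\bibitem[Mo]{Mo} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. (2) \textbf{188} (2018), 145--170.

\bibitem[MV]{MV} C. G. Moreira and C. Villamil, \emph{Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum}, arXiv preprint, 2023.

\bibitem[SY]{SY} M. Shinoda and K. Yamamoto, \emph{Intrinsic ergodicity for factors of $(-\beta)$-shifts}, arXiv:1810.11135.

\bibitem[U]{U} M. Urba\'nski, \emph{On Hausdorff dimension of invariant sets for expanding maps of a circle}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 295--309.

\bibitem[W]{W} P. Walters, \emph{An introduction to ergodic theory}, Grad. Texts in Math. 79, Springer, 1982.

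\end{thebibliography}

\end{document}
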